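\documentclass[10pt]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Holographic dark energy on the warped DGP brane: ghost-free acceleration and phantom crossing with the Hubble cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holographic dark energy built from the horizon entropy of the DGP brane is known to accelerate the Universe when the IR cutoff is the Hubble radius. That model, however, expands exactly like the self-accelerating DGP solution and cannot cross the phantom divide. We extend it to an anti-de Sitter bulk of radius $\ell$, with holographic coefficients $c_4^2$ and $c_5^2$ for the brane and bulk parts of the entropy, and solve it exactly. With no interaction and no effective cosmological constant, the normal branch evolves from a matter era to a de Sitter state if and only if $(c_5^2-1)\ell>2(1-c_4^2)r_c$, where $r_c$ is the crossover scale. In an explicit open range of parameters the effective equation of state crosses $-1$ once, from below, and the crossing can occur at any redshift. It takes place when the scaling dimension of the bulk entropy equals $4c_5^2/(1+c_5^2)$. We also obtain the acceleration criterion for interacting dark components. Finally, we give the dark energy a covariant action and show that the de Sitter state has no ghost at linear order, whereas that of the original model has one for every $0<c<1$.
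\end{abstract}
\maketitle

\section{Introduction}

Supernova observations show that the cosmic expansion is accelerating \cite{SN}, and the nature of the dark energy (DE) responsible for it is unknown. The baryon acoustic oscillation data of DESI, combined with other probes, favor a DE whose equation of state (EoS) parameter was below $-1$ in the past and crossed this value at $z\sim0.3$--$0.5$ \cite{DESI}. A single quintessence field in Einstein gravity cannot behave in this way.

Holographic dark energy (HDE) ties the vacuum energy to an IR cutoff $L$ through the entropy $S$ of a horizon of that size, $\rho_D\propto S/L^4$ \cite{Cohen,Li}. The area law gives
\begin{equation}\label{HDE}
\rho_D=\frac{3c^2M_p^2}{L^2}.
\end{equation}
The simplest cutoff is the Hubble radius. With this choice (\ref{HDE}) scales like dust \cite{Hsu}, unless it interacts with dark matter (DM) \cite{Pavon}. Many other entropies have therefore been tried, among them those of Tsallis and Kaniadakis \cite{Tsallis,Kan}; see \cite{Review} for a review. These deformations are postulated. On the other hand, the Friedmann equation is equivalent to the first law of thermodynamics on the apparent horizon \cite{CaiKim}, so a gravitational theory determines its own entropy. For braneworlds this entropy was computed in \cite{CaiCao,SWC}.

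The Dvali-Gabadadze-Porrati (DGP) braneworld \cite{DGP,Deffayet} has two branches. The self-accelerating branch, $\epsilon=+1$, contains a ghost \cite{Koyama,CGKP}. The normal branch, $\epsilon=-1$, is healthy but does not accelerate by itself. Sheykhi, Dehghani and Ghaffari \cite{SDG} used the DGP entropy to propose
\begin{equation}\label{SDGrho}
\rho_D=\frac{3c^2M_p^2}{L^2}\left(1-\frac{\epsilon L}{3r_c}\right),
\end{equation}
and found acceleration for $L=H^{-1}$ without interaction. As we shall see, for $c<1$ this happens only on the self-accelerating branch. The normal branch has been made to accelerate with the Hubble cutoff by adding a Gauss-Bonnet term to the bulk \cite{BEO}, and by taking $\rho_D\propto L^{-1}$ with a large enough coefficient \cite{Liu}. The latter model again has the self-accelerating DGP history, with no phantom crossing. HDE defined in the bulk was studied in \cite{Saridakis}.

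Recent work obtains the crossing favored by DESI by other means. On the normal branch, one adds a thawing scalar field \cite{Mishra} or a metastable DE \cite{Mukherjee}. In four dimensions, holographic proposals use a scale-dependent Barrow exponent with the event horizon as cutoff \cite{Yerokhin}, or a Hubble-running density in a theory with a nondynamical scalar \cite{DeFelice}.

In this paper we show that the Hubble cutoff and the geometric entropy of the brane are enough, once the bulk is curved and the two parts of the entropy are weighted separately. We obtain necessary and sufficient conditions for a de Sitter future on the normal branch and for the crossing, and we prove that the final state is free of linear ghosts. We know of no earlier HDE model that has these three properties with an entropy derived from the gravitational field equations. The models of \cite{SDG} and \cite{Liu} with the Hubble cutoff are flat-bulk limits of the present one.

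The paper is organized as follows. Section II derives the energy density and examines the flat-bulk limit. Section III solves the non interacting model, and section IV includes an interaction. Section V gives the covariant action and the spectrum of perturbations. We summarize the results and their limitations in section VI.

\section{The model}

We take a spatially flat FRW brane,
\begin{equation}
ds^2=-dt^2+a^2(t)\left(dr^2+r^2d\Omega^2\right),
\end{equation}
whose apparent horizon has radius $\tilde r_A=H^{-1}$. The bulk is $Z_2$-symmetric anti-de Sitter (AdS) space of radius $\ell$, with vanishing Weyl tensor. The brane carries an induced gravity term with $M_p^2=(8\pi G_4)^{-1}$, and $r_c=G_5/2G_4$. Its tension is $-\epsilon\lambda$, where
\begin{equation}
\lambda=\frac{3M_p^2}{r_c\ell}.
\end{equation}
This is the Randall-Sundrum value \cite{RS}, for which an empty brane can be flat. The Friedmann equation then reads \cite{SWC,KPS}
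\begin{equation}\label{Fried}
H^2-\frac{\epsilon}{r_c}\left(\sqrt{H^2+\frac1{\ell^2}}-\frac1\ell\right)=\frac{\rho}{3M_p^2},\qquad \rho=\rho_m+\rho_D .
\end{equation}
There is no energy exchange with the bulk, and the dark components obey
\begin{equation}\label{cons}
\dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_D+3H(1+\omega_D)\rho_D=-Q .
\end{equation}

Let us recall how the entropy follows \cite{SWC}. Put $V=4\pi\tilde r_A^3/3$, $E=\rho V$ and $W=(\rho-p)/2$. Conservation of the total energy gives $dE-WdV=-\kappa\tilde r_AV\,d\rho$, where $\kappa=-\tilde r_A^{-1}(1-\dot{\tilde r}_A/2H\tilde r_A)$ is the surface gravity. This is the first law, $dE-WdV=(\kappa/2\pi)dS$, with
\begin{equation}\label{first}
dS=-\frac{8\pi^2}{3}\,\tilde r_A^4\,d\rho .
\end{equation}
Inserting (\ref{Fried}) and integrating up to $\tilde r_A=L$, we find $S=S_4-\epsilon S_5$, where
\begin{equation}\label{entropy}
S_4=\frac{\pi L^2}{G_4},\qquad S_5=\frac{2\pi\ell}{G_5}\int_0^L\frac{s^2\,ds}{\sqrt{s^2+\ell^2}} .
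\end{equation}
The term $S_5$ is the five-dimensional area entropy of the horizon continued into the bulk.

The holographic argument fixes the contribution of each term only up to a numerical factor. As in entropy-corrected HDE \cite{Wei}, we give each term its own coefficient and propose
\begin{equation}\label{rhoD}
\rho_D=\frac{3}{8\pi^2L^4}\left(c_4^2S_4-\epsilon c_5^2S_5\right),\qquad L=H^{-1}.
\end{equation}
For $\ell\to\infty$ and $c_4=c_5=c$ this is (\ref{SDGrho}). There is no reason for the two coefficients to agree. The first term of (\ref{rhoD}) saturates the four-dimensional part of (\ref{Fried}) at $c_4^2=1$, while for $L\ll\ell$ the second saturates the five-dimensional part at $c_5^2=3$. We assume $0\le c_4^2<1$, which is needed for a matter era, and $c_5^2>0$. At early times $\rho_D/3M_p^2H^2\to c_4^2$, so the choice $c_4=0$ leaves no early DE.

It is convenient to use the variable $y=H^2\ell^2$. A prime will denote $d/dy$. Define
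\begin{equation}\label{fg}
f=\sqrt{1+y}-1,\qquad
g=y\int_0^1\frac{t^2dt}{\sqrt{y+t^2}}=\frac12\left[y\sqrt{1+y}-y^2\,{\rm arcsinh}\frac1{\sqrt y}\right].
\end{equation}
Then
\begin{equation}\label{rhos}
\rho=3M_p^2H^2-\epsilon\lambda f,\qquad \rho_D=3c_4^2M_p^2H^2-\epsilon c_5^2\lambda g .
\end{equation}
Differentiating $g/y^2$ gives the identity
\begin{equation}\label{ident}
yg'-2g=-yf' .
\end{equation}
Since $S_5\propto g/y^2$ and $L\propto y^{-1/2}$, the scaling dimension of the bulk entropy is
\begin{equation}\label{nu}
\nu\equiv\frac{d\ln S_5}{d\ln L}=\frac{2yf'}{g}=\left[\int_0^1t^2\sqrt{\frac{1+y}{t^2+y}}\,dt\right]^{-1}.
\end{equation}
For $t<1$ the integrand decreases strictly with $y$. Hence $\nu$ increases strictly, from $\nu(0)=2$ to $\nu(\infty)=3$. From (\ref{ident}) we have $g'=(4/\nu-1)f'$, and so
\begin{equation}\label{bounds}
0<g'<f',\qquad 0<g<f,\qquad g<\frac{\sqrt y}{3}\qquad (y>0),
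\end{equation}
where the last inequality follows from the integral in (\ref{fg}).

Subtracting the two relations (\ref{rhos}), we can write the Friedmann equation as
\begin{equation}\label{eff}
3(1-c_4^2)M_p^2H^2=\rho_m+\rho_{\rm eff},\qquad \rho_{\rm eff}=-\epsilon\lambda u,\qquad u\equiv c_5^2g-f .
\end{equation}
The quantity $\rho_{\rm eff}$ is the DE density that would be inferred from the expansion history, with the matter term calibrated at early times. We set
\begin{equation}
\Omega_m=\frac{\rho_m}{3(1-c_4^2)M_p^2H^2},\qquad \omega_{\rm eff}=-1-\frac13\frac{d\ln|\rho_{\rm eff}|}{d\ln a}.
\end{equation}

Consider first the flat bulk, $\ell\to\infty$ at fixed $H$. Then $\lambda f\to3M_p^2H/r_c$ and $\lambda g\to M_p^2H/r_c$, so that
\begin{equation}\label{flat}
H^2-H_*H=\frac{\rho_m}{3(1-c_4^2)M_p^2},\qquad H_*=\frac{\epsilon\,(1-c_5^2/3)}{(1-c_4^2)\,r_c}.
\end{equation}
This is the pure DGP equation with rescaled constants. For $Q=0$ it accelerates only if $H_*>0$, and then $\omega_{\rm eff}=-1/(1+\Omega_m)>-1$. Thus the model of \cite{SDG} requires $\epsilon=+1$. The normal branch requires $c_5^2>3$, which is the case found in \cite{Liu}. Neither model crosses the phantom divide.

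\section{Non interacting HDE on the warped brane}

In this section and the next we take $\epsilon=-1$ and keep $\ell$ finite. For $Q=0$ we have $\rho_m=\rho_{m0}a^{-3}$, and (\ref{eff}) gives the exact solution
\begin{equation}\label{sol}
(1+z)^3=\frac{P(y)}{P(y_0)},\qquad P(y)=y-\gamma u(y),\qquad \gamma=\frac{\ell}{(1-c_4^2)r_c},
\end{equation}
where $y_0=H_0^2\ell^2$ and $P=y\,\Omega_m$. We follow the solution that starts from the big bang, $y=\infty$. Since $dy/d\ln a=-3P/P'$, the deceleration and EoS parameters are
\begin{equation}\label{qw}
q=-1+\frac{3P}{2yP'},\qquad \omega_{\rm eff}=-1+\frac{u'}{u}\frac{P}{P'},\qquad \omega_D=-1+\frac{\rho_D'}{\rho_D}\frac{P}{P'} .
\end{equation}
At large $y$ we have $u=O(\sqrt y)$ and $u'=O(1/\sqrt y)$. Therefore $\Omega_m\to1$ and $q\to1/2$, which is a standard matter era.

The later evolution is controlled by the relation
\begin{equation}\label{uprime}
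u'=(1+c_5^2)\,f'\left(\frac{\nu_c}{\nu}-1\right),\qquad \nu_c\equiv\frac{4c_5^2}{1+c_5^2},
\end{equation}
which follows from $g'=(4/\nu-1)f'$. In particular $u(0)=0$ and $u'(0)=(c_5^2-1)/2$. Both $f'$ and $\nu_c/\nu-1$ decrease with $y$. Hence $u'$ decreases strictly as long as it is positive, and once it is negative it stays negative. There are now three possibilities.

If $\gamma(c_5^2-1)<2$, then $P'>0$ for all $y\ge0$. The solution runs to $y=0$ and $q$ returns to $1/2$.

If $\gamma(c_5^2-1)=2$, then $P'>0$ for $y>0$ and the solution again runs to $y=0$. By (\ref{fg}), $g-\frac14y^2\ln y$ is analytic at $y=0$. Thus $P=\frac14\gamma c_5^2y^2\ln(1/y)+O(y^2)$ and $q\to-1/4$.

If $\gamma(c_5^2-1)>2$, then $P'$ starts negative, vanishes once, and is positive afterwards. Since $P(0)=0$ and $P\to\infty$, the function $P$ has exactly one positive zero $y_*$, and $P'>0$ on $[y_*,\infty)$. The solution is regular for all $a>0$ and approaches a de Sitter state, with $y-y_*\propto a^{-3}$.

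We conclude that \emph{the normal branch evolves from a matter era to a de Sitter state if and only if}
\begin{equation}\label{crit}
(c_5^2-1)\,\ell>2\,(1-c_4^2)\,r_c .
\end{equation}
The threshold $c_5^2>3$ of the flat bulk is thus lowered to a value that tends to $1$ for $\ell\gg r_c$. The criterion cannot hold for $c_5=c_4<1$, so two distinct coefficients are necessary. We assume (\ref{crit}) in the rest of this section.

Next we show that acceleration, once begun, never stops. The sign of $q$ is that of
\begin{equation}
Z\equiv3P-2yP'=y-\gamma\,(3u-2yu').
\end{equation}
The operator ${\cal D}=y\,d/dy-2$ commutes with $y\,d/dy$, and by (\ref{ident}) it removes the transcendental part of $g$. Put $\eta=(1+y)^{-1/2}\in(0,1)$, so that $f'=\eta/2$, $f/y=\eta/(1+\eta)$ and $y\eta'=-\eta(1-\eta^2)/2$. Then
\begin{equation}\label{Du}
\frac{{\cal D}f}{y}=\frac\eta2-\frac{2\eta}{1+\eta},\qquad
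\frac{{\cal D}u}{y}=\frac{2\eta}{1+\eta}-\frac{1+c_5^2}{2}\,\eta .
\end{equation}
Applying $3-2y\,d/dy$ to ${\cal D}u$, we obtain
\begin{equation}\label{B}
y^2\left(\frac{Z}{y^2}\right)'=\frac{{\cal D}Z}{y}=\gamma B(\eta)-1,\qquad
B=(3+c_5^2)\,\eta-\frac{1+c_5^2}{2}\,\eta^3-\frac{6\eta}{1+\eta}.
\end{equation}
Here $B(0)=0$, and $\gamma B(1)=\gamma(c_5^2-1)/2>1$ by (\ref{crit}). Also $d^3B/d\eta^3=-3(1+c_5^2)-36(1+\eta)^{-4}<0$. So $dB/d\eta$ is strictly concave, and $B$ increases on a single subinterval of $[0,1]$. To the left of this subinterval $B\le0$, and to its right $B\ge B(1)$. Therefore $\gamma B-1$ changes sign exactly once.

It follows that $Z/y^2$ first increases and then decreases as $y$ grows. It tends to zero from above, because $Z/y\to1$, so it is positive wherever it decreases. Since $Z(y_*)=-2y_*P'(y_*)<0$, the function $Z$ has exactly one zero in $(y_*,\infty)$. Thus \emph{there is exactly one transition from deceleration to acceleration}.

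We turn to the EoS. By (\ref{rhos}) and (\ref{bounds}) we have $\rho_D>0$ and $\rho_D'>0$. Hence $\omega_D>-1$ at all times, and the holographic fluid itself is never phantom.

The effective DE behaves differently. For $c_5^2\ge3$ we have $\nu_c\ge3$, so $u'>0$ and $\omega_{\rm eff}>-1$. For $1<c_5^2<3$ we have $2<\nu_c<3$, and there is a unique $y_c$ with
\begin{equation}\label{yc}
\nu(y_c)=\frac{4c_5^2}{1+c_5^2}.
\end{equation}
At this point $u$ attains its maximum, which is positive. The Universe passes through $y_c$ precisely when $y_c>y_*$, that is, when $P(y_c)>0$. Using (\ref{qw}), we find that \emph{a solution with a de Sitter future crosses the phantom divide if and only if}
\begin{equation}\label{window}
1<c_5^2<3,\qquad \frac{2}{c_5^2-1}<\gamma<\frac{y_c}{u(y_c)} .
\end{equation}
\emph{The crossing is unique, and it goes from $\omega_{\rm eff}<-1$ to $\omega_{\rm eff}>-1$.} The interval for $\gamma$ is nonempty for every $1<c_5^2<3$. Indeed, $u$ is strictly concave on $[0,y_c]$, so $u(y_c)<y_cu'(0)$.

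At earlier times $u$ passes once through zero, and $\omega_{\rm eff}$ has a pole there. Nothing is singular in the geometry. Such poles, like the phantom behavior produced by the bulk, are familiar on the normal branch \cite{Sahni,Mishra}.

The condition (\ref{yc}) has a general origin. Take any entropy $S_4+\Delta S$ with $\Delta S\neq0$, and use it both in the first law (\ref{first}) and in the density (\ref{rhoD}), with $\Delta S$ in place of $-\epsilon S_5$. Differentiating $\rho_{\rm eff}=3(1-c_4^2)M_p^2L^{-2}-\rho+\rho_D$ gives
\begin{equation}\label{general}
\frac{d\rho_{\rm eff}}{dL}=\frac{3(1+c_5^2)\,\Delta S}{8\pi^2L^5}\left(\frac{d\ln|\Delta S|}{d\ln L}-\nu_c\right).
\end{equation}
So $\rho_{\rm eff}$ can turn around only where the scaling dimension of $\Delta S$ passes through $\nu_c$. A correction that is a pure power of $L$, as in the flat bulk, cannot achieve this. In the AdS bulk the dimension falls from $3$ to $2$ as the horizon grows past $\ell$. This fixes the direction of the crossing.

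The crossing can be placed at any redshift $z_c>0$, for any present value $0<\Omega_{m0}<1$. To see this, choose $y_0$ so large that $2g(y_0)/y_0<1-\Omega_{m0}$, which is possible by (\ref{bounds}). Let $c_5^2$ increase from the value at which $y_c=y_0$ towards $3$, and set
\begin{equation}\label{gam}
\gamma=\frac{(1-\Omega_{m0})\,y_0}{u(y_0)} .
\end{equation}
Since $0<u(y_0)<(c_5^2-1)g(y_0)$, the criterion (\ref{crit}) holds along the whole path. As $c_5^2\to3$ we have $y_c\to\infty$, while $\gamma$ stays bounded and $u<\sqrt y-f<1$. Therefore $(1+z_c)^3=P(y_c)/P(y_0)$ runs continuously from $1$ to $\infty$.

As an illustration, take $\Omega_{m0}=0.31$, $y_0=16/9$ and $y_c=3$. At these points (\ref{fg}) gives $g(y_0)=\frac{40}{27}-\frac{128}{81}\ln2$ and $g(y_c)=3-\frac94\ln3$. Equations (\ref{yc}), (\ref{gam}), (\ref{sol}) and (\ref{qw}) then yield
\begin{equation}
c_5^2=\frac1{7-6\ln3}\simeq2.45,\qquad \gamma\simeq4.40,\qquad z_c\simeq0.46,\qquad \omega_{\rm eff,0}\simeq-0.93,\qquad q_0\simeq-0.47 .
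\end{equation}
The effective density is negative beyond $z\simeq2.4$. These numbers are values of the closed formulas and are not a fit to data.

The family also contains the $\Lambda$CDM expansion history as a limit. The inequalities $(y+t^2)^{-1/2}\ge y^{-1/2}(1-t^2/2y)$ and $\sqrt{1+y}\le\sqrt y+1/(2\sqrt y)$ give, for $c_5^2=3$,
\begin{equation}
1-\frac{4}{5H\ell}\le\frac{\rho_{\rm eff}}{\lambda}<1 .
\end{equation}
Thus $\rho_{\rm eff}\to\lambda$, uniformly for $z\ge0$, as $H_0\ell\to\infty$ at fixed $\lambda$.

\section{Interacting HDE on the warped brane}

We now take $Q=3b^2H(\rho_m+\rho_D)$, the coupling used in \cite{SDG}, and write $\beta=b^2/(1-c_4^2)$. Equation (\ref{eff}) is algebraic, so $\rho_m$ is still proportional to $P(y)$. In the same units the total density is $T=y/(1-c_4^2)+\gamma f$. The first of Eqs. (\ref{cons}) becomes
\begin{equation}\label{intflow}
\frac{dy}{d\ln a}=-\frac{3P_b}{P'},\qquad
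P_b=P-b^2T=(1-\beta)\,y-\gamma\left[c_5^2g-(1-b^2)f\right],
\end{equation}
which is solved by one quadrature. The deceleration and EoS parameters are
\begin{equation}
q=-1+\frac{3P_b}{2yP'},\qquad
\omega_D=-1+\frac{\rho_D'}{\rho_D}\frac{P_b}{P'}-b^2\left(1+\frac{\rho_m}{\rho_D}\right).
\end{equation}
For $b=0$ these reduce to (\ref{qw}). At early times $q\to(1-3\beta)/2$, as in standard cosmology \cite{Pavon}. We assume $3\beta<1$, so that the early Universe decelerates.

The function $P_b/(1-\beta)$ is obtained from $P$ by the replacements
\begin{equation}
c_5^2\to\frac{c_5^2}{1-b^2},\qquad \gamma\to\gamma\,\frac{1-b^2}{1-\beta}.
\end{equation}
By the previous section, $P_b$ has a positive zero $y_*$ exactly when $\gamma(c_5^2+b^2-1)>2(1-\beta)$. In that case $P_b'>0$ on $[y_*,\infty)$; otherwise $P_b$ and $P_b'$ are positive for all $y>0$. In either case $P=P_b+b^2T$ and $P'=P_b'+b^2T'$ are positive along the solution. So $\rho_m>0$, and the flow (\ref{intflow}) is regular and runs to $y_*$ or to $0$. Hence \emph{the interacting model reaches a de Sitter state if and only if}
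\begin{equation}\label{critb}
(c_5^2+b^2-1)\,\ell>2\,(1-c_4^2-b^2)\,r_c .
\end{equation}
In that state $P=b^2T$, and therefore
\begin{equation}
\frac{\rho_m}{\rho_D}=\frac{b^2}{1-b^2},\qquad \omega_D=-\frac1{1-b^2}.
\end{equation}

The transition to acceleration is again unique. The sign of $q$ is that of $Z_b=Z-3b^2T$, and (\ref{Du}) and (\ref{B}) give
\begin{equation}
y^2\left(\frac{Z_b}{y^2}\right)'=\gamma B_b-(1-3\beta),\qquad
B_b=B+3b^2\left(\frac{2\eta}{1+\eta}-\frac\eta2\right).
\end{equation}
We have $B_b(0)=0$, and $\gamma B_b(1)=\gamma(c_5^2-1+3b^2)/2>1-3\beta$ by (\ref{critb}). Moreover $d^3B_b/d\eta^3=-3(1+c_5^2)-36(1-b^2)(1+\eta)^{-4}<0$. Finally $Z_b/y\to1-3\beta>0$ and $Z_b(y_*)=-2y_*P'(y_*)<0$. The argument following (\ref{B}) now applies unchanged.

For $c_4=c_5=c$, the condition (\ref{critb}) requires $c^2+b^2>1$, which contradicts $3\beta<1$. Thus even this interaction cannot take the one-coefficient model from deceleration to a de Sitter state on the normal branch.

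\section{Stability of the final state}

A density given as a function of $H$ does not determine its own perturbations, so a stability analysis needs a covariant action. We take $Q=0$. Let $\tau$ be a scalar on the brane with timelike gradient. Let $n^\mu$ be the future unit normal to its level surfaces, and put $\Theta=\frac13\nabla_\mu n^\mu$. We add to the brane Lagrangian the term
\begin{equation}\label{F}
F(\Theta)=\Theta\int^\Theta\frac{\rho_D(s)}{s^2}\,ds ,
\end{equation}
where $\rho_D(H)$ is given by (\ref{rhoD}). Up to a Legendre transformation this is a cuscuton, a field introduced in \cite{Cuscuton}, where it was also used to mimic modified Friedmann equations.

On an FRW brane with lapse ${\cal N}$, the term is ${\cal N}a^3F(\dot a/{\cal N}a)$. Varying ${\cal N}$ gives the density $HF_{\Theta}-F=\rho_D$. Varying $a$ gives the pressure $-\rho_D-\dot HF_{\Theta\Theta}/3$, in agreement with (\ref{cons}). The equation for $\tau$ holds identically on this background, since the action is invariant under reparametrizations of $\tau$. Hence (\ref{F}) reproduces the non interacting model.

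About a de Sitter solution $H=H_*$ we expand
\begin{equation}
F=-\rho_D(H_*)+F_\Theta(H_*)\,\Theta+\tfrac12F_{\Theta\Theta}(H_*)\,(\delta\Theta)^2+O(\delta\Theta^3).
\end{equation}
The first term shifts the tension and the second is a total divergence. With $\tau=t+\pi$, the field $\pi$ therefore enters the quadratic action only through
\begin{equation}
\delta\Theta=\delta\Theta|_{\pi=0}-\frac{\nabla^2\pi}{3a^2}.
\end{equation}
The coefficient $F_{\Theta\Theta}=H^{-1}d\rho_D/dH$ is positive at $H_*$, both in our model and in that of \cite{SDG}. So the $\pi$ equation is $\nabla^2\delta\Theta=0$. For every nonzero wave number it gives $\delta\Theta=0$, which fixes $\pi$ and removes the last term from the metric equations. The linear perturbations are therefore exactly those of a de Sitter brane supported by tension alone.

The equations for such a brane were derived in Sec. 3 of \cite{KPS}, and we specialize them to $Z_2$ symmetry. The bulk metric is $d\xi^2+N^2(\xi)\,\bar g_{\mu\nu}dx^\mu dx^\nu$, with the brane at $\xi=0$ and $N(0)=1$. On the normal branch $0\le\xi<\xi_h$, with $N(\xi_h)=0$ and
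\begin{equation}\label{N}
N_\xi=-\sqrt{H_*^2+N^2/\ell^2}\le-H_* .
\end{equation}
A spin-2 mode of mass $m$ has the profile $N^2\psi(\xi)$, where
\begin{equation}\label{mode}
(N^4\psi_\xi)_\xi+m^2N^2\psi=0,\qquad \psi_\xi(0)+r_cm^2\psi(0)=0 .
\end{equation}
Its norm is $\|\psi\|^2=r_c\psi(0)^2+\int N^2\psi^2d\xi$, which is positive. A mode with $0<m^2<2H_*^2$ contains a helicity-0 ghost \cite{Higuchi}.

The problem (\ref{mode}) is the spectral problem of the quadratic form $\int N^4\psi_\xi^2d\xi$ in this norm. The constant function is normalizable and represents the massless graviton. Let $\psi$ be orthogonal to it, and put $v=\psi-\psi(0)$. Using (\ref{N}) and integrating by parts, we find for any $\xi_1<\xi_h$
\begin{equation}
3H_*\int_0^{\xi_1}N^2v^2d\xi\le-\int_0^{\xi_1}(N^3)_\xi v^2d\xi\le2\int_0^{\xi_1}N^3vv_\xi\,d\xi .
\end{equation}
The Cauchy-Schwarz inequality and the limit $\xi_1\to\xi_h$ give
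\begin{equation}
\int N^4\psi_\xi^2\,d\xi\ge\frac94H_*^2\|v\|^2\ge\frac94H_*^2\|\psi\|^2 .
\end{equation}
The last step uses $\|v\|^2=\|\psi\|^2+\psi(0)^2\|1\|^2$. All massive modes thus have $m^2\ge9H_*^2/4>2H_*^2$. This is the same gap as for a de Sitter brane without induced gravity \cite{GS}.

The remaining modes of \cite{KPS} are pure gauge on this branch. The spin-1 mode is $N^2(D_\mu a_\nu+D_\nu a_\mu)$, where $D_\mu$ is the covariant derivative of $\bar g_{\mu\nu}$. This is a four-dimensional coordinate transformation. The spin-0 mode is $[NN_\xi/N_\xi(0)](D_\mu D_\nu+H_*^2\bar g_{\mu\nu})\phi$, accompanied by a displacement $\zeta$ of the brane. Its junction condition, Eq. (3.32) of \cite{KPS}, becomes
\begin{equation}
\left[1-2r_cN_\xi(0)\right]\left[H_*^2\phi+2N_\xi(0)\,\zeta\right]=0 .
\end{equation}
The first factor is positive, so the second vanishes. Moving the brane back to $\xi=0$ adds to the metric the terms
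\begin{equation}
-2N^2\left(\int_0^\xi\frac{d\xi}{N^2}\right)D_\mu D_\nu\zeta+2NN_\xi\,\bar g_{\mu\nu}\zeta .
\end{equation}
Since $(N_\xi/N)_\xi=-H_*^2/N^2$, the total perturbation is $N^2D_\mu D_\nu\phi$, again a coordinate transformation. Therefore \emph{whenever (\ref{crit}) holds, the de Sitter state of the theory (\ref{F}) has no ghost or tachyon at linear order}.

Let us apply the same analysis to the model of \cite{SDG}, for which $\epsilon=+1$ and $N=1+H_*\xi$. For $0<c<1$, Eq. (\ref{flat}) gives $H_*r_c=(1-c^2/3)/(1-c^2)>1$. Equations (\ref{mode}) then have the normalizable solution
\begin{equation}
\psi=N^{-\sigma},\qquad \sigma=3-\frac1{H_*r_c}\in(2,3),\qquad m^2=\sigma(3-\sigma)H_*^2\in(0,2H_*^2).
\end{equation}
This is the ghost of the self-accelerating brane with positive tension \cite{Koyama}. Thus, with the action (\ref{F}), the final state of that model has a ghost for every $0<c<1$.

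\section{Conclusions and discussions}

The horizon entropy of the flat DGP bulk, used as in \cite{SDG}, leads to acceleration with the Hubble cutoff. It does so only on the self-accelerating branch, and with the same expansion history as that branch has without DE. In this paper we replaced it by the entropy of the warped DGP brane, with one holographic coefficient for each of its two terms.

We solved the resulting model exactly. The normal branch passes from a matter era to a de Sitter state precisely when (\ref{crit}) holds, with a single transition to acceleration. Equation (\ref{critb}) extends this criterion to interacting dark components. In the range (\ref{window}) the effective EoS crosses $-1$ once, in the direction favored by DESI, although the holographic fluid obeys the null energy condition. The crossing is caused by the change in the scaling dimension of the bulk entropy, and it needs no interaction and no adjustable function. With the covariant action (\ref{F}), the final state is free of linear ghosts.

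These results have limitations. The tension is tuned to the Randall-Sundrum value, and $\ell$ and $r_c$ must be chosen to reproduce the present DE scale, so the coincidence problem remains. Our stability proof covers linear perturbations of the non interacting de Sitter state. It does not cover the matter era or nonlinear effects.

We have also made no fit to observations. For $c_5^2\le3$, Eqs. (\ref{bounds}) and (\ref{gam}) imply
\begin{equation}
(1-c_4^2)\,H_0r_c<\frac{2}{3(1-\Omega_{m0})} ,
\end{equation}
and the left-hand side is about $0.3$ in our example. A crossing therefore requires a crossover scale no larger than about the Hubble radius. In the flat-bulk normal branch, values this small are disfavored by the growth of structure \cite{Barreira}. Growth on the warped brane with the term (\ref{F}) remains to be computed, and it is likely to be the most demanding test of the model.

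\end{document}
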